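\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs,graphicx}

\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{{\bigcirc}}
\newcommand{\BF}{\Box_F}\newcommand{\BP}{\Box_P}\newcommand{\BA}{\Box_*}
\newcommand{\DF}{\Diamond_F}\newcommand{\DP}{\Diamond_P}\newcommand{\DA}{\Diamond_*}
\newcommand{\U}{\mathbin{\mathcal U}}\newcommand{\Si}{\mathbin{\mathcal S}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Eq}{\mathit{eq}}\newcommand{\Neq}{\mathit{neq}}\newcommand{\Imp}{\mathit{imp}}
\newcommand{\Neg}{\mathit{neg}}\newcommand{\Pos}{\mathit{pos}}
\newcommand{\Core}{\mathit{core}}\newcommand{\Dcore}{\mathit{dcore}}
\newcommand{\Krom}{\mathit{krom}}\newcommand{\Aff}{\mathit{aff}}
\newcommand{\Horn}{\mathit{horn}}\newcommand{\Dhorn}{\mathit{dhorn}}
\newcommand{\Bool}{\mathit{bool}}
\newcommand{\Ne}{\mathsf{Ne}}\newcommand{\Fut}{\mathsf{Fut}}
\newcommand{\Past}{\mathsf{Past}}\newcommand{\All}{\mathsf{All}}
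\newcommand{\Code}{\mathrm{Code}}

\title{A Complete Classification of the Clausal Fragments of LTL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We classify the satisfiability problem for clausal LTL over $(\Z,<)$ for every
Boolean constraint language with equality and constants and every set of the
standard temporal operators. For a finite language, the problem is in L or
complete for one of NL, $\oplus$L, P, NP and PSpace. Clauses of unbounded length
give four more classes: coNP, $\Theta_2^p$, $\Delta_2^p$ and $\Sigma_2^p$. This
extends the twelve-fragment classification of Artale, Kontchakov, Ryzhikov and
Zakharyaschev.
\end{abstract}

\section{Introduction}

A clausal fragment of the temporal logic LTL is obtained by choosing a class of
clauses and a set of temporal operators that may be used inside them. The purpose
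of this paper is to find the complexity of satisfiability over $(\Z,<)$ for all
such choices, as Schaefer~\cite{Schaefer} and Allender \emph{et al.}~\cite{ABISV}
did for propositional logic.

Full LTL is PSpace-complete~\cite{SC,Rab}, and it is NP-complete if only boxes and
diamonds are allowed~\cite{ON}. Chen and Lin~\cite{CL} showed that Horn formulas
are already PSpace-hard. Artale \emph{et al.}~\cite{AKRZ} introduced the fragments
studied here and classified Boolean, Horn, Krom and core clauses for three sets of
operators; see also~\cite{Cook}. The same four classes with next-time only are
covered in~\cite[Table~2]{AIJ}. That case is close to periodic satisfiability,
investigated by Orlin~\cite{Orlin}, Marathe \emph{et al.}~\cite{MHRS} and
Chen~\cite{Chen}. Bresolin \emph{et al.}~\cite{BMS} asked what happens under such
restrictions in the presence of `since' and `until'. Bauland
\emph{et al.}~\cite{BSSSV} gave a classification of a different kind, by the
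connectives from which arbitrary LTL-formulas are built; see the
survey~\cite{BCGM}.

Let $O$ be a set of temporal operators taken from $\X_F$, $\X_P$ (next and
previous time), the boxes $\BF$, $\BP$, $\BA$ (always in the future, in the past,
at all times), their dual diamonds $\DF$, $\DP$, $\DA$, and $\U$, $\Si$ (until,
since). A \emph{literal} $\lambda$ is built from variables, $\bot$ and $\top$ by
the operators in $O$. For a class $\alpha$ of clauses, $\Sat(\alpha;O)$ is the
problem whether a formula
\[
\varphi\ ::=\ \lambda\ \mid\ \neg\lambda\ \mid\
\BA\, C(\lambda_1,\dots,\lambda_m)\ \mid\ \varphi_1\land\varphi_2
\qquad(C\in\alpha)
\]
is true at moment $0$ in some interpretation. The outer $\BA$ is allowed whatever
$O$ is. Every class contains $x$, $\neg x$ and $x\leftrightarrow y$. The other
clauses are as follows, where $2\le k\le\infty$:
\begin{itemize}
\item $\Eq$ has no others, $\Neq$ has $x\oplus y$, and $\Imp$ has $x\to y$;
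\item $\Neg_k$ has $\neg x_1\lor\dots\lor\neg x_m$ and $\Pos_k$ has
$x_1\lor\dots\lor x_m$, for $m\le k$;
\item $\Core_k=\Imp\cup\Neg_k$ and $\Dcore_k=\Imp\cup\Pos_k$;
\item $\Krom$, $\Horn$, $\Dhorn$ and $\Bool$ have all binary, Horn, dual Horn and
arbitrary clauses, respectively, and $\Aff$ has all linear equations modulo~$2$.
\end{itemize}
The core clauses of~\cite{AKRZ} correspond to $\Core_2$. This list is exhaustive.
By Post's theorem~\cite{Post,BRSV}, any set $\Gamma$ of Boolean relations,
together with equality and constants, defines by conjunction and existential
quantification the same relations as exactly one class $\alpha$ in the list. If
$\Gamma$ is finite then $k<\infty$, and $\Sat(\Gamma;O)$ is log-space equivalent
to $\Sat(\alpha;O)$: split long clauses and substitute the definitions, using
fresh variables.

For unary operators, two symmetries preserve the complexity. The \emph{mirror}
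exchanges future and past. The \emph{duality} complements all variables; it
exchanges boxes and diamonds, $\Neg$ and $\Pos$, $\Core$ and $\Dcore$, $\Horn$ and
$\Dhorn$. Up to these symmetries, every set of boxes and diamonds matches a column
of Table~\ref{tab}.

\begin{theorem}\label{t:main}
If $O$ contains $\U$ or $\Si$, then $\Sat(\alpha;O)$ is PSpace-complete for every
$\alpha$. Otherwise its complexity is given by Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]\centering
\newcommand{\Sg}{$\Sigma_2^p$}\newcommand{\Dl}{$\Delta_2^p$}\newcommand{\Th}{$\Theta_2^p$}
\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{3pt}
\resizebox{\textwidth}{!}{%
\begin{tabular}{lccccccccc}\toprule
column&1&2&3&4&5&6&7&8&9\\
required&--&$\BA$&$\BF$&$\BF,\BP$&$\BA,\DA$&$\BF,\DA$&$\BF,\BP,\DA$&$\BF,\DF$&$\BF,\DP$\\
optional&--&--&$\BA$&$\BA$&--&$\BA$&$\BA$&$\BA,\DA$&any\\\midrule
$\Eq$     &L&L&L&L&NL&NL&NL&NL&NP\\
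$\Neq$    &L&NL&NL&NP&NL&NL&NP&NL&NP\\
$\Neg_k$  &L&L&L&L&NL/NP&NL/NP&NP&NP&NP\\
$\Pos_k$  &L&L/NP&NP&NP&NL/NP&NP&NP&NP&NP\\
$\Imp$    &NL&NL/NP&NL/NP&NL/NP&NL/NP&NL/NP&NP&NP&NP\\
$\Core_k$ &NL&NL/NP&NL/NP&NL/NP&NL/NP&NP&NP&NP&NP\\
$\Dcore_k$, $\Krom$&NL&NL/NP&NP&NP&NL/NP&NP&NP&NP&NP\\
$\Aff$    &$\oplus$L&NP&NP&NP&NP&NP&NP&NP&NP\\
$\Horn$   &P/PS&P/PS&P/PS&P/PS&P/PS&NP/PS&NP/PS&NP/PS&NP/PS\\
$\Dhorn$  &P/PS&P/PS&NP/PS&NP/PS&P/PS&NP/PS&NP/PS&NP/PS&NP/PS\\
$\Bool$   &NP/PS&NP/PS&NP/PS&NP/PS&NP/PS&NP/PS&NP/PS&NP/PS&NP/PS\\\midrule
$\Neg_\infty$  &L/coNP&L/coNP&L/coNP&L/coNP&NL/\Sg&NL/\Sg&NP/\Sg&NP/\Sg&NP/\Sg\\
$\Pos_\infty$  &L/coNP&L/\Sg&NP/\Sg&NP/\Sg&NL/\Sg&NP/\Sg&NP/\Sg&NP/\Sg&NP/\Sg\\
$\Core_\infty$ &NL/coNP&NL/\Th&NL/\Dl&NL/\Dl&NL/\Sg&NP/\Sg&NP/\Sg&NP/\Sg&NP/\Sg\\
$\Dcore_\infty$&NL/coNP&NL/\Sg&NP/\Sg&NP/\Sg&NL/\Sg&NP/\Sg&NP/\Sg&NP/\Sg&NP/\Sg\\
\bottomrule
\end{tabular}}\\[4pt]
\caption{The complexity of $\Sat(\alpha;O)$; $k$ is finite and PS stands for
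PSpace. An entry C/D means C if $O$ contains neither $\X_F$ nor $\X_P$, and D
otherwise. All entries other than L are completeness results (under log-space
reductions up to P, and polynomial-time reductions above).}\label{tab}
\end{table}

The twelve fragments of~\cite{AKRZ} are the rows $\Core_2$, $\Krom$, $\Horn$ and
$\Bool$ in column~2 without next-time and in column~4. The table explains the NP
upper bound found there for Krom clauses. With a finite $\Gamma$ and unary
operators, the problem is PSpace-complete if next-time is available and $\Gamma$
defines all Horn or all dual Horn clauses, and it is in NP in \emph{every} other
case. At the opposite end, equivalences alone are NP-hard with $\BF$ and $\DP$,
and PSpace-hard with $\U$. Long negative or positive clauses are no harder than
short ones without next-time, but with it they reach four further classes of the
polynomial hierarchy.

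The upper bounds rest on two ideas. In Section~\ref{s:narrow}, we verify
exponentially long pieces of a model by repeated squaring of the transition
relation. In Section~\ref{s:least}, we describe least models by two thresholds per
variable and then adapt the description to diamonds and negation.
Section~\ref{s:long} treats long clauses, and Section~\ref{s:table} assembles the
table.

\section{Flat Formulas and Their Models}

We identify a variable with the set of moments at which it is true. The operators
are strict: $\X_FX=X-1$, $\BF X=\{t\mid(t,\infty)\subseteq X\}$, and $t\in X\U Y$
iff $(t,t')\subseteq X$ for some $t'\in Y$ with $t'>t$. The past operators are
symmetric, and $\BA X$ is $\Z$ if $X=\Z$ and $\emptyset$ otherwise. Note that
\[
\BF X=[\sup(\Z\setminus X),\infty),
\]
where $[+\infty,\infty)=\emptyset$ and $[-\infty,\infty)=\Z$. For $t\in\Z$, we
call $[t,\infty)$ a \emph{right ray} and $(-\infty,t]$ a \emph{left ray}.

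By naming subliterals with fresh variables, we can make a formula \emph{flat} in
logarithmic space. A flat formula consists of \emph{initial conditions} $0\in p$
and $0\notin p$, of $\alpha$-clauses over variables, which hold at all moments,
and of \emph{equations} $q=o\,p$ for unary $o\in O$ (and their analogues for $\U$,
$\Si$). We call $q$ an \emph{$o$-head}, and the equation \emph{modal} if $o$ is a
box or a diamond. As $q=\X_Pp$ is equivalent to $p=\X_Fq$, one next-time operator
$\X=\X_F$ suffices. In all upper bounds, $\varphi$ is flat, has $n$ variables and
uses only unary operators.

We recall from~\cite{ABISV} that \emph{propositional} satisfiability of
$\alpha$-clauses is in L for $\Eq$, $\Neq$, $\Neg_k$, $\Pos_k$; NL-complete for
$\Imp$, $\Core_k$, $\Dcore_k$, $\Krom$; $\oplus$L-complete for $\Aff$; P-complete
for $\Horn$, $\Dhorn$; and NP-complete for $\Bool$. This also holds for
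$k=\infty$: find the variables with forced values by reachability and inspect the
clauses. The lower bounds carry over to $\Sat(\alpha;O)$ for every $O$.

A \emph{state} is a truth assignment to the variables. Let $T$ be the set of pairs
$(s,s')$ of states such that both satisfy all clauses and $s(q)=s'(p)$ for each
equation $q=\X p$. A \emph{skeleton} is a sequence of states $s_0,\dots,s_r$ with
indices $0<i\le j<r$ such that $s_0=s_i$, $s_j=s_r$, some $s_h$ satisfies the
initial conditions, and the two-way infinite word
\begin{equation}\label{e:word}
\cdots(s_0\dots s_{i-1})(s_0\dots s_{i-1})\ s_i\dots s_{j-1}\
(s_j\dots s_{r-1})(s_j\dots s_{r-1})\cdots
\end{equation}
satisfies all modal equations. For $h<r$, we define a set $\Xi_h$ of unit clauses.
For each modal equation $q=o\,p$, let $c=s_{h+1}(q)$ if $o$ is a past operator and
$c=s_h(q)$ otherwise. Then $\Xi_h$ fixes the value of $q$ to $c$. It also fixes
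$p$ to $c$ if $o$ is a box and $c=1$, or $o$ is a diamond and $c=0$. The next
lemma is a variant of~\cite[Lemma~3]{AKRZ}.

\begin{lemma}[skeletons]\label{l:skel}
$\varphi$ is satisfiable iff it has a skeleton with $r=O(|\varphi|)$ such that,
for each $h<r$, there is a $T$-path from $s_h$ to $s_{h+1}$ of some length
$m_h\in[1,2^n+1]$ whose inner states satisfy $\Xi_h$.
\end{lemma}
\begin{proof}
We discuss boxes; for diamonds, exchange the truth values.

$(\Rightarrow)$ In a model, mark $0$. For each equation $q=\BF p$ or $q=\BP p$ in
which $q$ is a ray, mark its endpoint; $p$ is false there. For each $q=\BA p$ with
$q=\emptyset$, mark a point outside $p$. To the right of all these marks, mark a
point $t$ whose state recurs infinitely often in the future. Beyond $t$, mark a
point outside $p$ for each $q=\BF p$ with $q=\emptyset$, and then a still later
point with the same state as $t$. Do the same on the left. The marked states form
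a skeleton, since each false box has kept a witness. The states between
consecutive marks satisfy $\Xi_h$, and we can cut out repetitions among them.

$(\Leftarrow)$ Insert the inner states of the paths into~\eqref{e:word}. The
clauses and $\X$-equations now hold. Consider $q=\BF p$ and any position $x$. Let
$y$ be the last old position with $y\le x$; then $q$ has the same value at $x$ and
$y$. If it is $0$, then $p$ is false at an old position after $y$, and hence after
$x$. If it is $1$, then $p$ and $q$ are true at all old positions after $y$, and
the sets $\Xi_h$ make $p$ true at the new ones. The cases of $\BP$ and $\BA$ are
similar. Take as $0$ a position satisfying the initial conditions.\qed
\end{proof}

Without $\X$, the word~\eqref{e:word} is itself a model, and we recover the NP
upper bound of~\cite{ON}. For $\BA$ and $\DA$ alone, we use the argument
of~\cite[Theorem~1]{AKRZ}.

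\begin{theorem}\label{t:univ}
$\Sat(\alpha;\BA,\DA)$ reduces in logarithmic space to propositional
satisfiability for $\alpha\cup\Imp$.
\end{theorem}
\begin{proof}
Let there be $m$ equations. Take copies $p^0,\dots,p^m$ of each variable and of
each clause, and impose the initial conditions on copy $0$. If the $i$th equation
is $q=\BA p$, add $q^j\leftrightarrow q^0$ and $q^0\to p^j$ for all $j$, and
$p^i\to q^0$. For $q=\DA p$, reverse the implications. A model gives a satisfying
assignment: let copy $i$ be a moment witnessing the $i$th equation, if one is
needed. Conversely, any surjection $\Z\to\{0,\dots,m\}$ fixing $0$ turns a
satisfying assignment into a model.\qed
\end{proof}

\section{Narrow Clauses and Repeated Squaring}\label{s:narrow}

Call $\alpha$ \emph{narrow} if it is contained in $\Aff$, $\Krom$, $\Core_k$ or
$\Dcore_k$ for some finite $k$.

\begin{lemma}[powers]\label{l:pow}
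Let $\alpha$ be narrow.
\begin{enumerate}
\item[\textup{(i)}] Given a set $\Xi$ of unit clauses and $m\ge1$ in binary, one
can compute in polynomial time a set of narrow clauses defining the pairs of
states joined by a $T$-path of length $m$ whose inner states satisfy $\Xi$.
\item[\textup{(ii)}] There is a polynomial $\ell$ such that every state beginning
a $T$-path of length $\ell(n)$ begins an infinite one, and likewise backwards.
\end{enumerate}
\end{lemma}
\begin{proof}
Enlarge $\alpha$ to $\Aff$, $\Krom$, $\Core_k$ or $\Dcore_k$. The last three are
closed under resolution and have polynomially many distinct clauses over $3n$
variables. So we can eliminate existentially quantified variables in polynomial
time without leaving $\alpha$. For $\Aff$, we use Gaussian elimination and keep
only independent equations. Hence the composition of two $\alpha$-definable
relations on states is computable in polynomial time, and its definition has size
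bounded by a fixed polynomial in $n$.

(i) The relation is $T\circ T_\Xi^{m-1}$, where
$T_\Xi=\{(s,s')\in T\mid s\models\Xi\}$. Repeated squaring computes it with
$O(\log m)$ compositions.

(ii) The sets $F_m$ of states beginning a path of length $m$ are
$\alpha$-definable and decrease with $m$. A strict decrease adds a valid clause or
lowers the affine dimension, so $F_m=F_{m+1}$ for some polynomially bounded $m$.
Then every state in $F_m$ has a successor in $F_m$.\qed
\end{proof}

\begin{theorem}\label{t:narrow}
Let $\alpha$ be narrow. Then $\Sat(\alpha;O)$ is in NP for every set $O$ of unary
operators, and $\Sat(\alpha;\X)$ reduces in logarithmic space to propositional
satisfiability for $\alpha$.
\end{theorem}
\begin{proof}
Guess a skeleton and the numbers $m_h$ of Lemma~\ref{l:skel}. Check the modal
equations on~\eqref{e:word} directly, and the paths by Lemma~\ref{l:pow}(i). If
there are no modal equations then, by Lemma~\ref{l:pow}(ii), it suffices to
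satisfy the copies of the constraints on $[-\ell(n),\ell(n)]$.\qed
\end{proof}

As a by-product, satisfiability of arbitrary formulas built from $\oplus$,
constants and the operators `next', `always' and `eventually' is in NP: name all
subformulas and apply the theorem to $\Aff$. This is an upper bound for a case
left open in~\cite{BSSSV} and listed as open in~\cite{BCGM}.

We turn to lower bounds. Item (a) below is essentially~\cite[Theorem~6]{AKRZ}, and
(b)--(e) reuse its idea of treating moments as colours.

\begin{theorem}\label{t:hard}
$\Sat(\alpha;O)$ is NP-hard for the following $(\alpha;O)$:
\[
\begin{array}{lll}
\textup{(a)}\ (\Pos_2;\BF), & \textup{(b)}\ (\Pos_2;\X,\BA), &
\textup{(c)}\ (\Neg_2;\BF,\BP,\DA),\\
\textup{(d)}\ (\Core_2;\BF,\DA),\quad &
\multicolumn{2}{l}{\textup{(e)}\ (\Imp;\BF,\BP,\DA)\text{ and }(\Imp;\BF,\DF),}\\
\textup{(f)}\ (\Eq;\BF,\DP), & \textup{(g)}\ (\Aff;\BA)\text{ and }(\Aff;\BF).\quad
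\end{array}
\]
It is NL-hard for $(\Neq;\BA)$, $(\Neq;\BF)$, $(\Eq;\BA,\DA)$, $(\Eq;\BF,\DA)$ and
$(\Eq;\BF,\DF)$.
\end{theorem}
\begin{proof}
For (a)--(e), we reduce 3-colourability, using variables $x_v$, $y_v$ for each
vertex~$v$.

(a) The conditions $0\notin\BF y_v$ and $0\in\BF^4y_v$ say that the greatest
non-element $c_v$ of $y_v$ is in $\{1,2,3\}$. The clause $y_v\lor y_w$ for each
edge $vw$ makes $c$ a colouring. Conversely, given a colouring, take
$y_v=\Z\setminus\{c_v\}$.

(b) Use the same clauses with $y_v=\X^3y_v$ and $0\notin\BA y_v$. The colours are
the residues modulo $3$.

(c) Require $0\in f$, $0\in\BP f$ and $0\in\BF^4f$. For each vertex, require
$0\in\DA x_v$ and $\neg x_v\lor\neg f$, so that
$\emptyset\ne x_v\subseteq\{1,2,3\}$. For each edge, add $\neg x_v\lor\neg x_w$. A
colouring gives the model $x_v=\{c_v\}$, $f=\Z\setminus\{1,2,3\}$.

(d) In (c), replace $0\in\BP f$ by $0\notin\BF g$ and $x_v\to\BF g$ for all $v$.
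These force $x_v\subseteq[1,\infty)$, and they hold in the model above with
$g=[2,\infty)$.

(e) Take the initial conditions of (a) and $x_v\to\BF y_v$. In the first fragment,
add $0\in\DA x_v$ and $x_v\to\BP y_v$; in the second, add $0\in\DF x_v$ and
$\DF x_v\to y_v$. In both, $x_v$ is nonempty and each of its elements is at least
$c_v$ and at most $c_v$. So $x_v=\{c_v\}$, and $x_v\to y_w$ forces $c_v\ne c_w$
for an edge $vw$. Conversely, take $x_v=\{c_v\}$ and $y_v=\Z\setminus\{c_v\}$.

(f) We represent an integer $t$ by the ray $R_t=[t,\infty)$; then
$\BF R_t=R_{t-1}$ and $\DP R_t=R_{t+1}$. A $\BF$-head is some $R_t$, $\emptyset$
or $\Z$, and two initial conditions on its shifts make it an $R_t$ with $t$ in any
fixed interval. So we have bounded integer variables, to which we can add
constants. For a fresh $z$, the equations $\BF z=R_a$ and $\DP z=R_{c+1}$ say that
$a$ is the greatest non-element and $c$ the least element of $z$. Such a $z$
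exists iff
\[
\rho(a,c):\qquad c\ne a\ \text{ and }\ c\le a+1
\]
(take $z=\{c\}\cup R_{a+1}$). On $\{0,1\}$, the relation $\rho$ is $\ne$. For
$b_1,b_2,b_3\in\{0,1\}$ and $u\in\{1,2,3\}$, the formula
$\rho(u,b_1)\land\rho(b_2+2,u)\land\rho(b_3+3,u)$ says just that
$u\notin\{b_1,b_2+2,b_3+3\}$. Such a $u$ exists iff $(b_1,b_2,b_3)\ne(1,0,0)$.
Having negation and a ternary clause, we can encode 3SAT.

(g) Let $B$ be the available box. In a set of propositional clauses, replace each
$\neg x\lor\neg y$ by $x=Bz$, $y=Bz'$ and $z\oplus z'$, with fresh $z,z'$. These
imply the clause. The choices $z=\Z$, $\emptyset$, $2\Z$ realise its three
satisfying assignments as constant sets, so satisfiability is preserved.
Propositional satisfiability is NP-hard for $\Aff\cup\Neg_2$~\cite{Schaefer} and
NL-hard for $\Neq\cup\Neg_2$, which gives (g) and the claim for $\Neq$.

For $\Eq$ with the listed box $B$ and diamond $D$, replace $x\to y$ by $x=Bz$ and
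$y=Dz$. We always have $Bz\subseteq Dz$, and the same three choices of $z$ realise
all satisfying assignments. So $\Imp$ reduces to this fragment.\qed
\end{proof}

\begin{theorem}\label{t:pspace}
$\Sat(\Horn;\X)$ and $\Sat(\Eq;\U)$ are PSpace-hard.
\end{theorem}
\begin{proof}
The first claim is the usual encoding of a deterministic polynomial-space
machine~\cite{CL,AKRZ}: initial conditions give the input, Horn clauses derive
each configuration from the previous one, and the rejecting state is forbidden.
For the second, $\X x=\bot\U x$, so it suffices to define $z=x\cap y$; together
with equality and constants, this relation defines all Horn clauses.

The constraints $e=\X\X e$, $0\in e$ and $0\notin\X e$ give $e=2\Z$. The set
$x\U e$ consists of all odd numbers and the even $t$ with $t+1\in x$. Hence
$x\U e=x'\U e$ says that $x$ and $x'$ agree on the odd numbers. With $\X e$ in
place of $e$, we express agreement on the even numbers. Take fresh $p,q$. Require
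that $q$ agrees with $\bot$ on the odd numbers and that, on the even numbers, $p$
agrees with $\bot$, $\X p$ with $x$, $\X\X q$ with $y$, and $p\U q$ with $z$. For
even $t$, we then have $t\in p\U q$ iff $t+1\in p$ and $t+2\in q$. So suitable
$p,q$ exist iff $z$ agrees with $x\cap y$ on the even numbers. A second copy with
the parities exchanged completes the definition.\qed
\end{proof}

\section{Core Fragments and Least Models}\label{s:least}

Let $\varphi$ consist of $\Core_\infty$-clauses and use only $\X$ and boxes. Its
\emph{positive part} $\varphi^+$ contains the equations, the conditions $0\in p$,
the unit clauses $p=\Z$ and the inclusions $p\subseteq q$ (an equivalence is two
inclusions). The \emph{negative part} contains the conditions $0\notin p$ and the
negative clauses. As the operators commute with intersections, $\varphi^+$ has a
least model $M$, and $\varphi$ is satisfiable iff $M$ satisfies the negative part.

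To describe $M$, we use four directed graphs on the variables, the first three
with weights.
\begin{itemize}
\item $G_0$ has an edge $p\to q$ of weight $0$ for each $p\subseteq q$, and edges
$p\to q$ of weight $-1$ and $q\to p$ of weight $1$ for each $q=\X p$.
\item $G_F$ extends $G_0$ by $p\to q$ of weight $-1$ and $q\to p$ of weight $1$
for each $q=\BF p$.
\item $G_P$ extends $G_0$ by $p\to q$ of weight $1$ and $q\to p$ of weight $-1$
for each $q=\BP p$.
\item $G$ has all these edges, and edges in both directions for each $q=\BA p$.
\end{itemize}
In any model, an edge of weight $w$ carries a point (in $G_0$), a right ray (in
$G_F$) or a left ray (in $G_P$) contained in its source into its target, shifted
by $w$. An edge of $G$ carries the value $\Z$. Let $I(p)$ be the set of weights of
the walks in $G_0$ that lead to $p$ from some $q$ with the condition $0\in q$.
Thus, $I(p)\subseteq M(p)$.

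Let $a$ be the pointwise greatest map from variables to $\Z\cup\{\pm\infty\}$ such
that
\begin{description}
\item[(A$_1$)] $a(q)\le a(p)+w$ for each edge $p\to q$ of weight $w$ in $G_F$;
\item[(A$_2$)] $I(q)\subseteq[a(q),\infty)$ for each $\BF$-head $q$;
\item[(A$_3$)] $a(p)-1\notin I(p)$ if $a(p)$ is finite, and $\Z\setminus I(p)$ is
unbounded above if $a(p)=+\infty$.
\end{description}
It exists because the constant $-\infty$ is a solution and solutions are closed
under suprema. Let $b$ be the least map satisfying the mirror conditions, and put
\[
M_0(p)=(-\infty,b(p)]\ \cup\ I(p)\ \cup\ [a(p),\infty).
\]
Call $p$ a \emph{seed} if $p=\Z$ is a clause, or $M_0(p)=\Z$, or $p$ is a
$\BF$-head with $b(p)>-\infty$, a $\BP$-head with $a(p)<+\infty$, or a $\BA$-head
with $M_0(p)\ne\emptyset$.

\begin{lemma}[least model]\label{l:least}
$M(p)=\Z$ if $p$ is reachable in $G$ from a seed, and $M(p)=M_0(p)$ otherwise.
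\end{lemma}
\begin{proof}
The map $p\mapsto1+\sup(\Z\setminus M(p))$ satisfies (A$_1$)--(A$_3$). So it is
below $a$, and $[a(p),\infty)\subseteq M(p)$. With the mirror argument, we get
$M_0(p)\subseteq M(p)$. Hence $M(p)=\Z$ for the seeds and for all variables
reachable from them.

It remains to show that the assignment in the statement satisfies $\varphi^+$.
Inclusions and $\X$-equations are respected by each of the three parts of $M_0$.
In a box equation, both variables are reachable or neither is, and only the latter
case needs checking. For $q=\BA p$, we have $M_0(q)=\emptyset$ and $M_0(p)\ne\Z$.
For $q=\BF p$, we have $b(q)=-\infty$, so $M_0(q)=[a(q),\infty)$ by (A$_2$), and
$a(q)=a(p)-1$ by (A$_1$). As $M_0(p)\ne\Z$, condition (A$_3$) gives
$\sup(\Z\setminus M_0(p))=a(p)-1$. The case of $\BP$ is symmetric.\qed
\end{proof}

Part (i) of the next theorem extends~\cite[Theorem~5]{AKRZ}, with a different
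proof. We freely use NL oracles in NL algorithms, as $\mathrm{NL}=\mathrm{coNL}$.

\begin{theorem}\label{t:box}
Let $O=\{\BF,\BP,\BA\}$.
\begin{enumerate}
\item[\textup{(i)}] $\Sat(\Core_\infty;O)$ is in NL.
\item[\textup{(ii)}] $\Sat(\Neg_\infty;O)$ is in L, and $\Sat(\Neg_k;O,\X)$ is in
L for finite $k$ and in coNP for $k=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Here $I(p)\subseteq\{0\}$. Let $K$ be the least set containing each $p$ with
$0\in I(p)$ that is a $\BF$-head or is reachable from $K$ by a walk of weight at
most $1$ in $G_F$. By induction, any solution of (A$_1$)--(A$_3$) is at most $0$
on $K$. The infimum of the weights of the walks from $K$ to $p$ is itself a
solution, so it equals $a(p)$. In particular, the finite values of $a$ lie in
$[-n,n]$. The existence of a walk of weight at most $t$ is testable in NL: guess a
short walk or a route through a short negative cycle. So $K$, $a$, $b$, the seeds
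and $M$ are computable in NL. It suffices to check the negative part for
$|t|\le n+1$.

(ii) Now every edge has a reverse edge of the opposite weight. Spanning forests
are computable in logarithmic space~\cite{Reingold,NT}. In a component of $G_0$ or
$G_F$, let $\pi(p)$ be the weight of the tree path from the root to $p$. Let the
\emph{period} $d\in[0,n]$ be the greatest common divisor of the weights of the
fundamental cycles. The walks from $p$ to $q$ have exactly the weights in
$\pi(q)-\pi(p)+d\Z$. So $I(p)$ is computable in logarithmic space. It is
$d$-periodic if the $G_0$-component of $p$ has period $d>0$, and is contained in
$[-n,n]$ otherwise.

On a component of $G_F$ with nonzero period, $a$ is constantly $+\infty$ or
$-\infty$, and we test the former. On a component with period $0$, we have
$a=s+\pi$ for some $s$. Conditions (A$_2$) and (A$_3$) hold for $s=-2n$, and if
they hold for some $s>2n$ then they hold for $s=+\infty$. So we find $a$, and
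likewise $b$, by trying $O(n)$ values, and their finite values lie in $[-3n,3n]$.
Thus, $M$ is computable in logarithmic space. On each side of $[-3n,3n]$, every
$M(p)$ has a period at most $n$, which is $1$ in the absence of $\X$. A negative
clause that fails somewhere therefore fails for some $|t|\le3n+D$, where $D=1$
without $\X$, $D=n^k$ for finite $k$, and $D=n!$ in general. We try all such $t$
in the first two cases and guess $t$ in the third.\qed
\end{proof}

\subsection{Adding `Sometime'}

With $\DA$, there may be no least model. In three cases, however, the required
witnesses can be placed so far away that they do no avoidable harm.

\begin{theorem}\label{t:some}
$\Sat(\alpha;O)$ is in NL for
\[
\textup{(a)}\ (\Imp;\BF,\BA,\DA),\quad
\textup{(b)}\ (\Neg_\infty;\BF,\BA,\DA),\quad
\textup{(c)}\ (\Eq;\X,\BF,\BP,\BA,\DA).
\]
Moreover, $\Sat(\Neg_\infty;\DA)$ is in L.
\end{theorem}
\begin{proof}
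Let $M$ be the least model of the positive part without the $\DA$-equations,
computed as in Theorem~\ref{t:box}. In case (c), call a variable \emph{periodic}
if its $G_0$-component has nonzero period. For every other variable $p$, the set
$M(p)$ is constant on each side of $[-3n,3n]$.

The sets $\Ne$, $\Fut$, $\Past$ and $\All$ will contain variables that must be
nonempty, contain a right ray, contain a left ray and equal $\Z$, respectively.
They are the least sets such that
\begin{description}
\item[(W$_1$)] each contains the $p$ for which $M(p)$ has the respective property,
and $\All\subseteq\Fut\cap\Past$, $\Fut\cup\Past\subseteq\Ne$;
\item[(W$_2$)] they are closed under successors in $G_0$, $G_F$, $G_P$ and $G$,
respectively;
\item[(W$_3$)] a $\BF$-head in $\Ne$ is in $\Fut$, and a $\BF$-head in $\Past$ is
in $\All$, and symmetrically for $\BP$; a $\BA$- or $\DA$-head in $\Ne$ is in
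$\All$;
\item[(W$_4$)] a member of $\Fut$ on a closed walk of negative weight in $G_F$ is
in $\All$, and symmetrically for $\Past$; a member of $\Ne$ of period $1$ is in
$\All$;
\item[(W$_5$)] $q\in\Ne$ iff $p\in\Ne$, for each equation $q=\DA p$.
\end{description}
All these rules are sound in every model of $\varphi$. Each has at most one
premise about the four sets, so the sets are computable in NL. In cases (a) and
(b), $\Past=\All$. In case (c), the periodic members of $\Fut\cup\Past$ are in
$\All$.

Put $N=10n$. Let $a'(p)$ be $N$ plus the infimum of the weights of the walks from
$\Fut$ to $p$ in $G_F$. It is $+\infty$ outside $\Fut$ and, by (W$_4$), lies in
$[9n,10n]$ on $\Fut\setminus\All$. Define $b'$ symmetrically. For
$p\in\Ne\setminus(\Fut\cup\Past)$, we choose a witness set $W(p)$:
\begin{itemize}
\item in case (a), $W(p)=\{N\}$;
\item in case (b), $W(p)=\{-N-i\}$, where $i$ is the number of the $G_0$-component
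of $p$;
\item in case (c), $W(p)=\emptyset$ if $M(p)\neq\emptyset$, and
$W(p)=r+\pi(p)+d\Z$ otherwise. Here $d\neq1$ is the period of the $G_0$-component,
and $r$ is chosen for the component so that no condition $0\notin p'$ is violated
($r=N$ if $d=0$).
\end{itemize}
If there is no such $r$, the component is empty in every model, and we reject. For
all other $p$, let $W(p)=\emptyset$. Put $M'(p)=\Z$ for $p\in\All$, and otherwise
\[
M'(p)=(-\infty,b'(p)]\ \cup\ M(p)\ \cup\ [a'(p),\infty)\ \cup\ W(p).
\]

We check that $M'$ satisfies the positive part and the $\DA$-equations. Clearly,
$M'(p)\ne\emptyset$ iff $p\in\Ne$. Also $M'(p)=\Z$ only for $p\in\All$. Indeed, if
$p\notin\All$ is not periodic, then $M(p)$ misses a point of $[-3n-1,3n+1]$, where
nothing has been added; if it is periodic, then $M'(p)$ is $M(p)$ or one residue
class modulo $d\ge2$. By (W$_2$), (W$_3$) and (W$_5$), the $\BA$- and
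$\DA$-equations follow. Inclusions and $\X$-equations hold by construction; in
case (a), note that $N\in M'(q)$ for every $q\in\Ne$.

Let $q=\BF p$ with $p,q\notin\All$. By (W$_3$), $M'(q)=M(q)\cup[a'(q),\infty)$,
where $M(q)=\BF M(p)$ and $a'(q)=a'(p)-1$. If $M(p)$ contains a right ray, then
$M(p)$ and $M'(p)$ have the same greatest non-element, so
$\BF M'(p)=M(q)=M'(q)$. Otherwise $M(q)=\emptyset$ and
$\sup(\Z\setminus M'(p))=a'(p)-1$, and the equation holds again. The case of $\BP$
is symmetric.

Next, a negative constraint violated by $M'$ is violated by every model. This is
clear for $p=\emptyset$. It holds for $0\notin p$, since a violation means that
$p\in\All$ or $0\in M(p)$. In case (b), suppose $t$ belongs to
$M'(p_1)\cap\dots\cap M'(p_m)$. If all $p_j$ are in $\Fut$, they intersect in
every model. Otherwise some $p_i\notin\Fut$, so $t=0$ or $t\in W(p_i)$. If $t=0$,
then every model has $0$ in all $p_j$. If $t\in W(p_i)$, then each $p_j$ is in
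$\All$ or in the $G_0$-component of $p_i\in\Ne$, and again the $p_j$ intersect in
every model. So it suffices to test the negative part in $M'$ for $|t|\le12n$,
which is in NL.

Finally, let $\DA$ be the only operator in case (b). Then $\Ne$ consists of the
variables connected by equivalences and $\DA$-equations to some $p$ with
$M(p)\ne\emptyset$. The set $\All=\Fut$ is the union of those $G_0$-components in
$\Ne$ that contain a $\DA$-head or a variable with the clause $p=\Z$. Both are
computable in logarithmic space.\qed
\end{proof}

\subsection{Adding Negation}

\begin{theorem}\label{t:neq}
$\Sat(\Neq;\X,\BF,\DF,\BA,\DA)$ is in NL.
\end{theorem}
\begin{proof}
We eliminate the diamonds using negation and reduce the problem to 2SAT. The
vertices of $G_0$ are now the \emph{signed variables} $L$, that is, the variables
$p$ and their complements $\bar p$. Each constraint $p\leftrightarrow q$,
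$p\oplus q$ or $q=\X p$ contributes edges for both signs. The graph $G_F$ adds the
edges between $p$ and $q$ for each $q=\BF p$, as before. Reading $0\notin p$ as
$0\in\bar p$, we obtain $I(L)$, periods and $\pi$ as in Theorem~\ref{t:box}(ii).
By Theorem~\ref{t:narrow}, we may assume that $\varphi$ without its modal
equations is satisfiable. In particular, $I(L)\cap I(\bar L)=\emptyset$.

Call a component of $G_F$ \emph{cuttable} if it has period $0$ and there is
$s\in\Z$ such that $a=s+\pi$ satisfies, for all $L$ in the component,
\[
a(L)-1\notin I(L),\qquad I(\bar L)\cap[a(L),\infty)=\emptyset,\qquad
I(L)\subseteq[a(L),\infty)\text{ if $L$ is a $\BF$-head}.
\]
The sets $I(L)$ and $I(\bar L)$ here lie in $[-2n,2n]$, so only $O(n)$ values of
$s$ need to be tried. Take atoms $\All(L)$ and $\Fut(L)$, meaning that $L=\Z$ and
that $L$ contains a right ray, and the following binary clauses:
\begin{description}
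\item[(N$_1$)] $\All(L)\to\Fut(L)$ and $\neg\Fut(L)\lor\neg\Fut(\bar L)$;
\item[(N$_2$)] $\All(L)\leftrightarrow\All(L')$ and
$\Fut(L)\leftrightarrow\Fut(L')$, for $L,L'$ adjacent in $G_F$;
\item[(N$_3$)] $\Fut(q)\lor\All(\bar q)$, for $q=\BF p$; and
$\All(q)\lor\All(\bar q)$, $\All(q)\leftrightarrow\All(p)$, for $q=\BA p$;
\item[(N$_4$)] $\All(L)$, if $L=\Z$ is a clause or $I(L)=\Z$; $\neg\All(\bar L)$,
if $I(L)\ne\emptyset$; and $\All(L)\lor\All(\bar L)$, if the $G_0$-component of
$L$ has period $1$;
\item[(N$_5$)] $\Fut(L)\to\All(L)$, if the $G_F$-component of $L$ is not cuttable.
\end{description}
Every model of $\varphi$ satisfies them. For (N$_5$), if $L\ne\Z$ contains a right
ray, then $L'\mapsto1+\max(\Z\setminus L')$ shows that its component is cuttable.

Conversely, take a satisfying assignment and fix $a$ on each cuttable component.
We interpret each $G_0$-component together with its complement. If $\All(L)$
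holds, put $L=\Z$. If $\Fut(L)$ holds but $\All(L)$ does not, put
$L=I(L)\cup[a(L),\infty)$. If neither $\Fut(L)$ nor $\Fut(\bar L)$ holds, choose a
solution of the constraints of the component in which $L$ and $\bar L$ are both
unbounded above. Such a solution exists. If $L$ and $\bar L$ lie in the same
component, any solution will do, since $\bar L$ is a shift of $L$. Otherwise the
choice is trivial for period $0$, and period $1$ is excluded by (N$_4$). For
period $d\ge2$, we have $I(L)\ne\Z\ne I(\bar L)$, so one of $I(L)$,
$\Z\setminus I(\bar L)$ and $d\Z$ is a non-constant solution.

All non-modal constraints now hold, and the atoms have their intended meaning. So
the $\BA$-equations hold by (N$_3$). Consider $q=\BF p$. If $\All(p)$ holds, both
sides are $\Z$. If $\Fut(p)$ fails, both are empty. Otherwise
$q=[a(q),\infty)$ and $\max(\Z\setminus p)=a(p)-1=a(q)$.\qed
\end{proof}

\section{Long Clauses and Arithmetic Progressions}\label{s:long}

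Recall that $\Delta_2^p=\mathrm{P}^{\mathrm{NP}}$, and that $\Theta_2^p$ is its
subclass in which the queries are asked in a constant number of parallel
rounds~\cite{BH}.

\begin{theorem}\label{t:longup}
$\Sat(\Core_\infty;O)$ is in coNP for $O=\{\X\}$, in $\Theta_2^p$ for
$O=\{\X,\BA\}$, in $\Delta_2^p$ for $O=\{\X,\BF,\BP,\BA\}$, and in $\Sigma_2^p$
for every set $O$ of unary operators.
\end{theorem}
\begin{proof}
For the last claim, guess a skeleton and the numbers $m_h$. Drop the negative
clauses of length at least $2$ from $T$. The paths of length $m_h$ from $s_h$ to
$s_{h+1}$ that respect $\Xi_h$ are then closed under pointwise conjunction. So one
of them satisfies the dropped clauses iff there is such a path and, for each
dropped clause and each position $t\le m_h$, some such path makes a variable of
that clause false at $t$. By Lemma~\ref{l:pow}(i) for $\Imp$, this is a coNP
condition.

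For the other claims, we compute $M$. Note that $I$ is the least model of the
inclusions, the $\X$-equations and the conditions $0\in p$. So $t\notin I(p)$ iff
these have a model with $t\notin p$. By Lemma~\ref{l:pow}, this is decidable in
polynomial time for $t$ given in binary.

Put $D=n!$ and $H=n^2+nD$. A walk decomposes into a walk of length at most $n^2$
through the same vertices and simple cycles, each of which can be dropped or
repeated. If its weight exceeds $H$, then the cycles of some weight $c\in[1,n]$
contribute more than $D$, and we can add or remove $D/c$ of them. With the mirror
argument, it follows that $I(p)$ is $D$-periodic on each side of $[-H,H]$.

We claim that the finite values of $a$, and symmetrically of $b$, are at most
$H'=H+(n+1)(D+2)$ in absolute value. Suppose some finite value lies above $H'$ (or
below $-H'$). Then $(H,H']$ (respectively, $[-H',-H)$) contains $D+2$ consecutive
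integers that are not values of $a$. Add $D$ to all finite values lying beyond
this gap, as seen from $0$. Condition (A$_1$) survives because the weights are
$0$ or $\pm1$, and (A$_3$) survives by periodicity. So does (A$_2$): for an
affected head $q$, periodicity gives $I(q)=\emptyset$ on the positive side and
$I(q)\subseteq[-H,\infty)$ on the negative side. This contradicts the maximality
of $a$.

Thus, all quantifiers over moments can be restricted to $|t|\le H'+D$. Using an NP
oracle, find $\inf I(q)$ for each head $q$, and find out which sets
$\Z\setminus I(p)$ are unbounded above. Now (A$_1$)--(A$_3$) can be checked for a
given map in polynomial time, so we obtain $a$, and likewise $b$, by binary search
with the oracle. One round of queries finds the seeds, and a last query tells
whether $M$ violates the negative part. This is a $\Delta_2^p$ algorithm.

Without $\BF$ and $\BP$, the map $p\mapsto1+\sup(\Z\setminus I(p))$ satisfies
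(A$_1$)--(A$_3$), and symmetrically for $b$. So $M_0=I$, and only the last two
rounds are needed. Without any boxes, $M(p)$ is $\Z$ if $p$ is reachable from a
variable with the clause $q=\Z$, and $I(p)$ otherwise; then only the last query is
needed.\qed
\end{proof}

For the lower bounds, we encode assignments by residues, following Stockmeyer and
Meyer~\cite{SM} and~\cite[Theorem~3]{AKRZ}, where the NP-hardness below is in
effect proved. To reach $\Delta_2^p$, we need an encoding that also preserves the
lexicographic order.

\begin{theorem}\label{t:longlow}
$\Sat(\Imp;\X,B)$ is NP-hard for every box $B$. $\Sat(\Neg_\infty;\X)$ is
coNP-hard, and it becomes $\Sigma_2^p$-hard if any diamond is added.
$\Sat(\Core_\infty;\X,\BA)$ is $\Theta_2^p$-hard, and $\Sat(\Core_\infty;\X,\BP)$
is $\Delta_2^p$-hard.
\end{theorem}
\begin{proof}
Let $\psi$ be a 3CNF over $x_1,\dots,x_m$. Divide the first $m(m+1)/2$ primes into
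consecutive groups of sizes $1,\dots,m$. Let $Q_i$ be the product of the $i$th
group, $Q=\prod_iQ_i$ and $K_i=Q/Q_i$. The \emph{code} of $\sigma\in\{0,1\}^m$ is
$\sum_i\sigma_iK_i$. As $K_1=Q/2$ and $K_i\ge2K_{i+1}$, the codes lie in $[0,Q)$
and are ordered as the assignments are ordered lexicographically. Let
$\Code(\psi)$ be the set of integers congruent modulo $Q$ to the code of a
satisfying assignment.

A number $t$ is congruent to the code of $\sigma$ iff $t\equiv\sigma_iK_i$ modulo
each prime of the $i$th group, for all $i$. These primes do not divide $K_i$. So
$\Code(\psi)$ is an intersection of polynomially many sets $A_j$ with polynomial
periods. Namely, for any two primes (possibly equal) of the $i$th group, one set
says that $t\equiv0$ modulo both or $t\equiv K_i$ modulo both. For each clause,
one set says that the residues modulo one prime from each of the relevant groups
satisfy it.

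A set with period $d$ is defined by $p=\X^dp$ and $d$ initial conditions on the
shifts of $p$. So we may use the $A_j$ and their complements as variables. Let
$N_\psi$ be the negative clause $\bigvee_j\neg A_j$, which fails exactly on
$\Code(\psi)$. Let $y_\psi$ be a variable with the inclusions
$\Z\setminus A_j\subseteq y_\psi$; its least value is $\Z\setminus\Code(\psi)$.

\emph{NP and coNP.} The condition $0\notin B\,y_\psi$ can be satisfied iff $\psi$
is satisfiable. The clause $N_\psi$ holds everywhere iff $\psi$ is unsatisfiable.

$\Sigma_2^p$. We reduce the problem whether
$\exists x_1\dots x_h\forall x_{h+1}\dots x_m\,\neg\psi$. For $i\le h$, take a
prime $P_i$ of the $i$th group and a $P_i$-periodic variable $e_i$ that is false
outside the residues $0$ and $K_i$. Require $0\in\Diamond e_i$, for the available
diamond, and add the clause $\neg e_1\lor\dots\lor\neg e_h\lor N_\psi$. In a
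model, each $e_i$ contains a class $\sigma_iK_i+P_i\Z$, and the clause shows that
no extension of $\sigma_1,\dots,\sigma_h$ satisfies $\psi$. Conversely, such
values give a model with $e_i=\sigma_iK_i+P_i\Z$.

$\Theta_2^p$. Given 3CNFs $\psi_1,\dots,\psi_{2r}$ such that $\psi_i$ is
satisfiable whenever $\psi_{i+1}$ is, it is $\Theta_2^p$-hard to decide whether
the number of satisfiable ones is even~\cite{Wagner,BH}. Take the clauses
$\neg\BA y_{\psi_{2i}}\lor N_{\psi_{2i-1}}$ for $i\le r$. The least model violates
the $i$th clause iff $\psi_{2i-1}$ is satisfiable and $\psi_{2i}$ is not. So it
satisfies all of them iff the number is even.

$\Delta_2^p$. It is $\Delta_2^p$-hard to decide whether $\psi$ is satisfiable and
its lexicographically least satisfying assignment makes a given variable $x_j$
true~\cite{Krentel}. Require $0\in\BP y_\psi$, $0\in f$ and $f\to\X f$, and take
the clause
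\[
\neg\BP y_\psi\ \lor\ \neg f\ \lor\ N_{\psi\land x_j}.
\]
If $\psi$ is unsatisfiable, the clause holds. Otherwise the least model has
$f=[0,\infty)$ and $\BP y_\psi=(-\infty,c]$, where $c$ is the code of the least
satisfying assignment. So the clause fails iff $c\in\Code(\psi\land x_j)$. As
$\Delta_2^p$ is closed under complement, we are done.\qed
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:table}

Upper bounds pass to smaller $\alpha$ and $O$, lower bounds pass to larger ones,
and both respect the two symmetries. The general PSpace upper bound~\cite{SC,Rab}
and Theorem~\ref{t:pspace} settle the case of $\U$ and $\Si$ and all PS entries.

\emph{Upper bounds.} The NP entries follow from Lemma~\ref{l:skel} without
next-time and from Theorem~\ref{t:narrow} with it. The last four rows with
next-time follow from Theorems~\ref{t:longup} and~\ref{t:box}(ii) and duality. The
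remaining entries are obtained as follows.
\begin{itemize}
\item Column~1 reduces to the propositional case, by Theorem~\ref{t:narrow} if
next-time is present.
\item Row $\Neq$ in the other columns, and $\Eq$ in column~8, are covered by
Theorem~\ref{t:neq}.
\item The L entries for $\Eq$ and $\Neg$ in columns~2--4 are
Theorem~\ref{t:box}(ii). Those for $\Pos$ in column~2 are dual to the last claim
of Theorem~\ref{t:some}.
\item Row $\Eq$ in columns~5--7, and $\Imp$ and $\Neg$ in column~6, are covered by
Theorem~\ref{t:some}.
\item The other entries of columns~2 and~5 follow from Theorem~\ref{t:univ}.
\item In columns~3 and~4, Theorem~\ref{t:box}(i) covers $\Imp$ and $\Core$, and
$\Sat(\Horn;\BF,\BP,\BA)$ is in P by~\cite[Theorem~4]{AKRZ}.
\end{itemize}

\emph{Lower bounds.} The entries $\oplus$L and P, and NP for $\Bool$, are
propositional. So are the NL entries for the classes containing $\Imp$; the other
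NL entries follow from the last claim of Theorem~\ref{t:hard}. The items of that
theorem give the NP entries as follows.
\begin{itemize}
\item Item (f) covers column~9, and also $\Neq$ in columns~4 and~7, where $\DP$ is
definable. Item (g) covers row $\Aff$.
\item For the classes containing $\Pos_2$, item (a) covers columns~3, 4 and 6--8,
and item (b) covers columns~2 and~5 with next-time.
\item For the classes containing $\Neg_2$, item (c) covers column~7, the dual of
(a) covers column~8, and the dual of (b) covers columns~5 and~6 with next-time.
\item Item (d) covers column~6 for the classes containing $\Core_2$, and item (e)
covers columns~7 and~8 for $\Imp$.
\end{itemize}
Theorem~\ref{t:longlow} gives the remaining NP entries, for $\Imp$ and $\Core_k$
with next-time. With the symmetries, it also gives the last four rows with
next-time.\qed

\section{Conclusion}

Theorem~\ref{t:main} determines the complexity of clausal LTL over $(\Z,<)$ for
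all Boolean co-clones containing the constants and all sets of the ten standard
operators. For finite constraint languages, only two things take the problem
beyond NP: a binary temporal operator, and next-time combined with all Horn or all
dual Horn clauses.

We have assumed throughout that equivalences and constants are available, as they
are in all fragments of~\cite{AKRZ}; languages that cannot define them are not
classified here. It would also be interesting to have the corresponding tables for
the flow of time $(\mathbb N,<)$, for operators $\X^m$ with $m$ given in binary,
and for constraint languages over larger finite domains.

\end{document}
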